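\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,bbm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[CBI processes with state-dependent parameters]{Well-posedness and ergodicity for multi-type CBI processes with state-dependent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

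\begin{abstract}
We study multi-type continuous-state branching processes with immigration whose drift, immigration and branching mechanisms depend on the whole state. We prove that the martingale problem is well-posed under an integral test which compares the modulus of continuity of the parameters with the strength of the branching noise. No diffusion part is needed, and the drift may vanish on the boundary. For the non-affine anisotropic stable JCIR equation with indices $\alpha_1,\dots,\alpha_m$, this gives uniqueness in law for coefficients that are $\theta_k$-H\"older in the $k$-th variable with $\theta_k>2-\alpha_k$. These exponents are optimal. Under H\"older conditions we also obtain the strong Feller property, a heat kernel on the open orthant and, given a Lyapunov function, exponential ergodicity in total variation. All of this holds whether or not the process hits the boundary.
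\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

A continuous-state branching process with immigration (CBI process) describes a large population whose members reproduce independently. The best known example is the Cox--Ingersoll--Ross diffusion. A pure-jump counterpart with several types is the anisotropic stable JCIR process of Friesen and Jin \cite{FJ}. It is the $\R_+^m$-valued solution to
\begin{equation}\label{SDE}
\dd X_k(t)=b_k(X(t))\dd t+\big(\sigma_k(X(t-))X_k(t-)\big)^{1/\alpha_k}\dd Z_k(t)+\dd J_k(t),\qquad k=1,\dots,m,
\end{equation}
in the special case where $b$ is affine and the $\sigma_k$ are constant. The $Z_k$ are independent spectrally positive stable processes with $\E[\ee^{-\lambda Z_k(t)}]=\ee^{t\lambda^{\alpha_k}}$, $\alpha_k\in(1,2)$, and $J$ is an independent subordinator on $\R_+^m$. Under a condition that keeps the process off the boundary, \cite{FJ} establishes a heat kernel, the strong Feller property and exponential ergodicity, and suggests that the methods extend beyond affine processes.

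Outside the affine class a more basic question comes first. If the branching rate of one type depends on the other types, does \eqref{SDE} determine a process at all? We treat this question for the operator
\begin{equation}\label{L}
\begin{split}
Lf(x)&=\langle b(x),\nabla f(x)\rangle+\int_{\R_+^m}\Delta_vf(x)\,\nu(x,\dd v)\\
&\quad+\sum_{k=1}^mx_k\left(c_k(x)\partial_k^2f(x)+\int_0^\infty\big(\Delta_{ve_k}f(x)-v\partial_kf(x)\big)\mu_k(x,\dd v)\right),
\end{split}
\end{equation}
where $\Delta_vf(x)=f(x+v)-f(x)$ and $e_1,\dots,e_m$ is the standard basis. Equation \eqref{SDE} is the case where $c_k=0$, $\nu$ is the L\'evy measure of $J$, and $\mu_k(x,\cdot)$ is $\sigma_k(x)$ times the L\'evy measure of $Z_k$. We show that the martingale problem for \eqref{L} is well-posed. We then prove the three properties studied in \cite{FJ} for the resulting process, which is allowed to visit the boundary.

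For diffusions ($\nu=0$, $\mu_k=0$), uniqueness was settled in the work on super-Markov chains. Athreya, Barlow, Bass and Perkins \cite{ABBP} proved it for continuous coefficients when $c_k>0$ and the drift points strictly inwards. They also showed that it can fail when the drift vanishes on the boundary. Bass and Perkins \cite{BP03} allowed a vanishing drift for H\"older coefficients; see \cite{BP08,EM} for later developments. These proofs perturb a model operator in which $x_k\partial_k^2$ and $\partial_k$ scale in the same way. For \eqref{SDE} that balance is lost. Near the face $\{x_k=0\}$ the noise scales like an operator of order $\alpha_k-1<1$, so the drift dominates it, and different coordinates have different scalings.

For equations with jumps, uniqueness up to the boundary has mainly been obtained by Yamada--Watanabe arguments. These cover one-dimensional equations \cite{FL,LMy}, multi-type CBI processes \cite{BLP}, and systems that interact through the drift \cite{CLW,JZ}. Some two-type models are constructed in the interior and then continued on absorbing axes \cite{JXXY}. Bass \cite{B88} treated jump processes of variable order on the line, where there is no boundary. We know of no earlier counterpart of the theorem in \cite{BP03} for pure-jump branching. A limit to any such result is set by Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ}, who showed that uniqueness can fail in dimension one when the drift is a multiple of $x^{2-\alpha}$. We prove that their example marks the exact H\"older threshold in every dimension.

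Regularity and ergodicity are better understood for constant parameters, where the branching property and the Riccati equations are available; see \cite{LMa,Li,FJKR}, and \cite{FJR} for densities. For nonlinear branching processes, see \cite{LW,LLWZ,LZZ} in dimension one and \cite{CLW} for two types.

Our proof has three ingredients. First, we approximate the process by a branching particle system, whose backward equation is trivially solvable. For frozen parameters, Poisson sampling links this system to the continuous model. This link is classical in branching theory, see e.g.\ \cite{DW}. Second, we bound first and second differences of solutions to the backward equation by applying the maximum principle in additional variables. This idea is due to Brandt \cite{Br} for uniformly parabolic equations, and the separate treatment of small jumps is in the spirit of \cite{BCI}. Third, and this is the main new step, we construct a coupling of four populations together with an explicit barrier that remains valid up to the boundary. The argument treats one coordinate at a time. Therefore it needs no relation between the orders of different coordinates, and only a lower bound on the order of each.

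Section 2 contains the results and examples. The particle system is introduced in Section 3. In Section 4 we prove the a-priori estimate and well-posedness. The heat kernel is the subject of Section 5 and ergodicity that of Section 6. The appendix collects standard facts on martingale problems and Harris' theorem.

\section{Statement of results}

\subsection{Well-posedness of the martingale problem}
We write $|x|=\sum_k|x_k|$ and $\R_{++}^m=(0,\infty)^m$. The parameters in \eqref{L} are always assumed to be \emph{admissible}. This means that $c_k\ge0$, that $b_k(x)\ge0$ whenever $x_k=0$, and that $\nu(x,\cdot)$ and $\mu_k(x,\cdot)$ are measures on $\R_+^m\setminus\{0\}$ and $(0,\infty)$ with
\[
\int(1\wedge|v|)\,\nu(x,\dd v)+\sum_{k=1}^m\int(v\wedge v^2)\,\mu_k(x,\dd v)<\infty .
\]
Jumps by which one type produces other types are included in $\nu(x,\cdot)$, so they have finite variation.

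Let $X$ be a process that is c\`adl\`ag in $\R_+^m$ on a random interval $[0,\zeta)$, and unbounded on it if $\zeta<\infty$. Put $\tau_N=\inf\{t:|X(t)|>N\}$. We say that $X$ \emph{solves the martingale problem} for $L$ if
\[
f(X(t\wedge\tau_N))-\int_0^{t\wedge\tau_N}Lf(X(s))\dd s
\]
is a martingale for all $f\in C_b^2(\R_+^m)$ and all $N$. The solution is \emph{conservative} if $\zeta=\infty$ almost surely.

We measure the distance between the parameters at $x$ and at $y$ by
\[
d(x,y)=|b(x)-b(y)|+\|\nu(x,\cdot)-\nu(y,\cdot)\|_{(1)}+\sum_{k=1}^m\Big(|c_k(x)-c_k(y)|+\|\mu_k(x,\cdot)-\mu_k(y,\cdot)\|_{(2)}\Big).
\]
Here $\|\nu-\nu'\|_{(1)}$ is the supremum of $|\int g\,\dd\nu-\int g\,\dd\nu'|$ over all $1$-Lipschitz $g$ with $g(0)=0$ and $|g|\le1$. Similarly, $\|\cdot\|_{(2)}$ is the supremum over $g\in C^2(\R_+)$ with $g(0)=g'(0)=0$ and $|g'|,|g''|\le1$. These distances are dominated by the total variation distances with weights $1\wedge|v|$ and $v\wedge v^2$, respectively.

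A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:\R_+\to\R_+$ that vanishes exactly at $0$. Our main condition is the following.

\begin{enumerate}
\item[(A)] For each $R>0$ and each $k$ there are a modulus $\omega_k$ and a non-decreasing function $K_k:(0,1]\to(0,\infty)$ such that, whenever $h\ge0$ and $x,x+he_k\in[0,R]^m$,
\begin{equation}\label{A1}
d(x,x+he_k)\le\omega_k(h),\qquad c_k(x)+\int_{(0,r]}v^2\mu_k(x,\dd v)\ge K_k(r),\quad r\in(0,1],
\end{equation}
and
\begin{equation}\label{A2}
\int_0^1\frac{\omega_k(r)}{rK_k(r)}\dd r<\infty .
\end{equation}
\end{enumerate}

\begin{Theorem}\label{th:wp}
Assume (A). For every initial distribution on $\R_+^m$, the martingale problem for $L$ has a solution, and its law is unique. The solutions form a strong Markov family.
\end{Theorem}

\begin{Remark}
If $c_k>0$, then $K_k$ can be taken constant and \eqref{A2} is Dini's condition. If $\omega_k(r)=Cr$ and the branching mechanism $\psi_k(\lambda)$ is comparable to $\lambda^2K_k(1/\lambda)$, then \eqref{A2} is Grey's condition $\int^\infty\dd\lambda/\psi_k(\lambda)<\infty$ from \cite{G}. We do not claim that \eqref{A2} is necessary for each individual modulus. Theorem \ref{th:wp} does not cover the merely continuous coefficients of \cite{ABBP} or the mixed second derivatives allowed in \cite{BP03,EM}.
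\end{Remark}

For equation \eqref{SDE} the answer is complete on the H\"older scale. Given $\theta\in(0,1]^m$, we say that $(b,\sigma)$ is \emph{of class $\theta$} if $\sigma_k>0$, $b_k\ge0$ on $\{x_k=0\}$, $\sum_kb_k(x)\le C(1+|x|)$, and on each bounded set
\[
|b(x)-b(y)|+|\sigma(x)-\sigma(y)|\le C\sum_{k=1}^m|x_k-y_k|^{\theta_k}.
\]

\begin{Corollary}\label{cor:stable}
Let $\alpha_1,\dots,\alpha_m\in(1,2)$ and $\theta\in(0,1]^m$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $(b,\sigma)$ of class $\theta$, all subordinators $J$ and all initial points, equation \eqref{SDE} has an $\R_+^m$-valued weak solution which is unique in law.
\item[(ii)] $\theta_k>2-\alpha_k$ for every $k$.
\end{enumerate}
\end{Corollary}

The necessity of (ii) comes from the example in \cite{BDMZ}. Theorem \ref{th:wp} and Corollary \ref{cor:stable} are proved in Section 4.

\subsection{Heat kernel and strong Feller property}
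Let $P_t(x,\dd y)=\P_x[X(t)\in\dd y,\ t<\zeta]$, and let $\|\varrho\|_{\TV}=\sup_{|f|\le1}|\int f\,\dd\varrho|$. For the remaining results we use the H\"older form of (A).

\begin{enumerate}
\item[(B)] For each $R>0$, \eqref{A1} holds with $\omega_k(h)=Ch^{\theta_k}$ and $K_k(r)=C^{-1}r^{2-\alpha_k}$, for some $C\geq1$, $\alpha_k\in(1,2]$ and $\theta_k\in(2-\alpha_k,1)$ that may depend on $R$.
\end{enumerate}

\begin{Theorem}\label{th:reg}
Assume (B) and let $t>0$.
\begin{enumerate}
\item[(a)] The map $x\mapsto P_t(x,\cdot)$ is locally H\"older continuous on $\R_+^m$ in total variation. In particular, the process is strong Feller.
\item[(b)] For every $x\in\R_+^m$, the restriction of $P_t(x,\cdot)$ to $\R_{++}^m$ has a density.
\item[(c)] If $b_k>0$ on the face $\{x_k=0\}$, then $P_t(x,\{y_k=0\})=0$ for every $x\in\R_+^m$.
\end{enumerate}
\end{Theorem}

If the hypothesis of (c) holds for all $k$, then $P_t(x,\dd y)=p_t(x,y)\dd y$ and $x\mapsto p_t(x,\cdot)$ is continuous in $L^1(\R_+^m)$. Without such a hypothesis the boundary can carry mass. For instance, a stable branching process without immigration is extinct at time $t$ with positive probability.

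\subsection{Exponential ergodicity}
For a non-negative $V\in C^2(\R_+^m)$, formula \eqref{L} defines $LV$ with values in $(-\infty,\infty]$, where $0\cdot\infty=0$.

\begin{Theorem}\label{th:erg}
Assume (B). Suppose that $V\in C^2(\R_+^m)$ satisfies $V\ge1$, $V(x)\to\infty$ as $|x|\to\infty$, and $LV\le-a_1V+a_2$ for some $a_1,a_2>0$. Then the process is conservative and has a unique invariant probability measure $\pi$. Moreover, there are $C,\lambda>0$ with
\[
\|P_t(x,\cdot)-\pi\|_{\TV}\le CV(x)\ee^{-\lambda t},\qquad t\ge0,\ x\in\R_+^m .
\]
\end{Theorem}

Neither irreducibility nor contractivity of the drift is assumed. The branching terms vanish on $V(x)=1+\langle\ell,x\rangle$ with $\ell\in\R_{++}^m$. Hence the Lyapunov condition holds as soon as
\begin{equation}\label{linLyap}
\Big\langle\ell,\,b(x)+\int v\,\nu(x,\dd v)\Big\rangle\le C-C^{-1}|x|,\qquad x\in\R_+^m .
\end{equation}

\subsection{Examples}
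In the first three examples $b$ is locally Lipschitz and admissible, and $\nu(x,\cdot)=\nu_0+\sum_kx_k\nu_k$ with $\int(1\wedge|v|)\nu_k(\dd v)<\infty$ for $k=0,\dots,m$. The functions $\sigma_k>0$ are locally Lipschitz, and $c_k=0$ unless stated otherwise.

\begin{Example}
Let $\mu_k(x,\dd v)=\sigma_k(x)v^{-1-\alpha_k(x)}\dd v$ with locally Lipschitz $\alpha_k:\R_+^m\to(1,2)$. The map $\alpha\mapsto(v\wedge v^2)v^{-1-\alpha}$ is locally Lipschitz from $(1,2)$ to $L^1(\R_+)$, so (B) holds. Thus the stability indices themselves may depend on the population.
\end{Example}

\begin{Example}
Condition (B) holds for the purely atomic measures $\mu_k(x,\cdot)$ that put mass $\sigma_k(x)2^{j\alpha_k}$ at $2^{-j}$, $j\ge1$, where $\alpha_k\in(1,2)$. It still holds if we add locally Lipschitz diffusion coefficients $c_k\ge0$. These may vanish on part of the state space, so the order of $L$ need not be continuous.
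\end{Example}

\begin{Example}
Let $\mu_k(x,\dd v)=\sigma_k(x)v^{-2}(\log(1/v))^p\mathbbm 1_{\{v<1/2\}}\dd v$. Then $K_k(r)$ can be taken of order $r(\log(1/r))^p$ near $0$, and (A) holds if $p>1$.
\end{Example}

\begin{Example}
The process of \cite{FJ}, with $b(x)=b+\beta x$ and constant $\sigma_k>0$, satisfies (B) for every $b\in\R_+^m$ and every $J$. If it is subcritical and $J$ has finite mean, then \eqref{linLyap} holds with $\ell=-(\beta^\top)^{-1}(1,\dots,1)^\top$. Both conditions survive if $\sigma_k$ is replaced by a positive locally Lipschitz function and a competition term $-x_kg_k(x)$ is added to $b_k$, with $g_k\ge0$ locally Lipschitz.
\end{Example}

\section{Approximation by branching particle systems}

\subsection{Localization}
We call the parameters \emph{localized} if they are constant outside a cube $Q=[0,R_0]^m$ and if \eqref{A1} and \eqref{A2} hold on all of $\R_+^m$ with one choice of $\omega_k,K_k$. After multiplying $\omega_k$ by a constant, we always assume $\omega_k(h)\ge1\wedge h$.

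Suppose that (A) holds, and write $\mathbf p=(b,\nu,c,\mu)$. Let $\chi$ be a Lipschitz function with values in $[0,1]$ that equals $1$ on $[0,R+1]^m$ and $0$ outside $[0,R+2]^m$. Denote by $L^{(R)}$ the operator with parameters
\[
\chi(x)\mathbf p(x)+(1-\chi(x))\mathbf p(0).
\]
These parameters are admissible and localized. Indeed, take $\omega_k,K_k$ for the cube $[0,R+2]^m$. The lower bound in \eqref{A1} is stable under convex combinations, and the new distance between $x$ and $x+he_k$ is at most $\omega_k(h)+C(1\wedge h)\le C'\omega_k(h)$. The construction also preserves (B) and the hypothesis of Theorem \ref{th:reg}(c).

In the rest of this section the parameters are localized. Then $d$ is bounded and continuous, and $b$, $c_k$, $\int(1\wedge|v|)\nu(\cdot,\dd v)$ and $\int(v\wedge v^2)\mu_k(\cdot,\dd v)$ are bounded. Comparing $x$ with its projection on $\{x_k=0\}$ gives, for the negative part of $b_k$,
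\begin{equation}\label{bminus}
b_k^-(x)\le\omega_k(x_k).
\end{equation}
We will also use the concave and subadditive functions $V_N(x)=1-\ee^{-|x|/N}$. By Dini's theorem on a cube slightly larger than $Q$,
\begin{equation}\label{epsN}
\e_N:=\sup_{x}\left(\frac{|b(x)|}N+\int V_N(v)\,\nu(x,\dd v)\right)\longrightarrow0,\qquad N\to\infty .
\end{equation}
For $p\in\R_+^m$, let $L^p$ be the CBI generator obtained by freezing the parameters at $p$:
\begin{align*}
L^pf(x)&=\langle b(p),\nabla f(x)\rangle+\int\Delta_vf(x)\,\nu(p,\dd v)+\sum_{k=1}^mx_kA_k^pf(x),\\
A_k^pf(x)&=c_k(p)\partial_k^2f(x)+\int\big(\Delta_{ve_k}f(x)-v\partial_kf(x)\big)\mu_k(p,\dd v).
\end{align*}
Thus $Lf(x)=L^xf(x)$. Constants denoted by $C$ may change from line to line, but never depend on the index $n$ introduced next.

\subsection{The particle system}
Let $n\in\N$, $\delta=1/n$ and $E_n=\delta\N_0^m$. For a scalar $v\ge0$, let $\Pi(v)$ be $\delta$ times a Poisson variable with mean $nv$. For a vector $v$, let $\Pi(v)$ have independent coordinates distributed as $\Pi(v_k)$. For bounded $F:E_n\to\R$ put
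\[
\cS_nF(x)=\E[F(\Pi(x))],\qquad D_kF=\delta^{-1}\Delta_{\delta e_k}F .
\]
Set $D_k^-F(\xi)=D_kF(\xi-\delta e_k)$ if $\xi_k>0$, and $D_k^-F(\xi)=0$ otherwise. The function $\cS_nF$ is smooth with bounded derivatives. With $\Pi'$ an independent copy of $\Pi$, we have
\begin{equation}\label{poisson}
\begin{gathered}
\partial_k\cS_nF=\cS_nD_kF,\qquad \Pi(x+v)\overset{d}{=}\Pi(x)+\Pi'(v),\\
x_k\,\cS_nF(x)=\E\big[\Pi_k(x)F(\Pi(x)-\delta e_k)\big].
\end{gathered}
\end{equation}
Define measures $\nu_n(p,\cdot)$ on $E_n\setminus\{0\}$ and $q_k(p,\cdot)$ on $\{-\delta\}\cup\delta\N$ by
\begin{align*}
\nu_n(p,\{z\})&=\int\P[\Pi(v)=z]\,\nu(p,\dd v),\\
q_k(p,\{z\})&=\delta^{-2}c_k(p)\mathbbm 1_{\{z=\delta\}}+\int\P[\Pi(v)=z+\delta]\,\mu_k(p,\dd v),\qquad z\in\delta\N,\\
q_k(p,\{-\delta\})&=\delta^{-1}\sum_{z>0}z\,q_k(p,\{z\}).
\end{align*}
Their total masses are $\int(1-\ee^{-n|v|})\nu(p,\dd v)$ and $2n^2c_k(p)+\int nv(1-\ee^{-nv})\mu_k(p,\dd v)$, which are finite. The measure $q_k(p,\cdot)$ is \emph{centered}: it has a finite first moment and mean zero. For $\xi\in E_n$ let
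\[
L_n^pF(\xi)=\sum_k\big(b_k^+(p)D_kF(\xi)-b_k^-(p)D_k^-F(\xi)\big)+\int\Delta_zF(\xi)\,\nu_n(p,\dd z)+\sum_k\xi_k\int\Delta_{ze_k}F(\xi)\,q_k(p,\dd z),
\]
where terms with the factor $\xi_k=0$ are omitted. Then $L_nF(\xi):=L_n^\xi F(\xi)$ generates a Markov chain on $E_n$. Concavity, subadditivity and Jensen's inequality give
\begin{equation}\label{LnV}
L_nV_N\le\e_N .
\end{equation}
So the chain started at $\xi$ leaves the finite set $\{|\cdot|\le N\}$ before time $t$ with probability at most $2(V_N(\xi)+t\e_N)$. This tends to $0$ as $N\to\infty$, so the chain does not explode. We denote its semigroup by $P_t^n$. For bounded $F$, the function $P_t^nF(\xi)$ is $C^1$ in $t$ and solves the backward equation $\partial_tP_t^nF=L_nP_t^nF$.

We work with the norm
\[
\|F\|_*=\|F\|_\infty+\sum_{k=1}^m\Big(\|D_kF\|_\infty+\sup_{\xi\in E_n}\big(1\wedge(\xi_k+\delta)\big)|D_k^2F(\xi)|\Big).
\]

\begin{Lemma}\label{lem:particles}
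The following hold for all $n$ and all bounded $F:E_n\to\R$.
\begin{enumerate}
\item[(a)] $|L_n^pF(\xi)-L_n^{p'}F(\xi)|\le C(1+|\xi|)\,d(p,p')\|F\|_*$.
\item[(b)] $|\cS_nL_nF(x)-L\cS_nF(x)|\le\gamma_n(x)\|F\|_*$, where the functions $\gamma_n$ do not depend on $F$, are uniformly bounded, and tend to $0$ pointwise.
\item[(c)] There is a universal $\kappa>0$ such that $\int_{(0,h]}z^2q_k(p,\dd z)\ge4\kappa K_k(h)$ for all $h\in\delta\N\cap(0,1]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The drift terms are immediate. Next,
\begin{equation}\label{rep1}
\int\Delta_zF(\xi)\,\nu_n(p,\dd z)=\int g_0(v)\,\nu(p,\dd v),\qquad g_0(v)=\E[\Delta_{\Pi(v)}F(\xi)].
\end{equation}
Here $g_0(0)=0$, and $g_0$ and its Lipschitz constant are bounded by $2\|F\|_*$.

Now let $\xi_k>0$ and $\eta=\xi-\delta e_k$. By the definition of $q_k(p,\{-\delta\})$,
\[
\int\Delta_{ze_k}F(\xi)\,q_k(p,\dd z)=\sum_{z>0}q_k(p,\{z\})\Big(\Delta_{(z+\delta)e_k}F(\eta)-(z+\delta)D_kF(\eta)\Big).
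\]
The expression in parentheses vanishes for $z+\delta\in\{0,\delta\}$ and equals $\delta^2D_k^2F(\eta)$ for $z=\delta$. Hence
\begin{equation}\label{rep2}
\int\Delta_{ze_k}F(\xi)\,q_k(p,\dd z)=c_k(p)D_k^2F(\eta)+\int g_k(v)\,\mu_k(p,\dd v),
\end{equation}
where $g_k(v)=\E[\Delta_{\Pi(v)e_k}F(\eta)]-vD_kF(\eta)$. By \eqref{poisson} we have $g_k(0)=g_k'(0)=0$, $|g_k'|\le2\|F\|_*$ and $|g_k''|\le\|F\|_*/(1\wedge\xi_k)$. The last bound also holds for $|D_k^2F(\eta)|$. Since $\xi_k/(1\wedge\xi_k)\le1+\xi_k$, assertion (a) follows from the definition of $d$.

(b) Combining \eqref{poisson}, \eqref{rep1} and \eqref{rep2}, we obtain
\[
L^p\cS_nF=\cS_n\Big(L_n^pF+\sum_kb_k^-(p)(D_k-D_k^-)F\Big).
\]
We use this with $p=x$, and note that $b_k^-(x)\le b_k^-(\xi)+d(x,\xi)$. If $\xi_k=0$, then $b_k^-(\xi)=0$. If $\xi_k\ge\delta$, then \eqref{bminus} and the concavity of $\omega_k$ give
\[
b_k^-(\xi)\,|(D_k-D_k^-)F(\xi)|\le b_k^-(\xi)\,\delta\,(1+\xi_k^{-1})\|F\|_*\le C\omega_k(\delta)\|F\|_* .
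\]
Together with (a), this proves the inequality with
\[
\gamma_n(x)=C\,\E\big[(1+|\Pi(x)|)\,d(x,\Pi(x))\big]+C\sum_k\omega_k(\delta).
\]
For $x\notin Q$, the variable under the expectation vanishes unless $\Pi(x)\in Q$, so it is bounded by a constant. For $x\in Q$ it is bounded in $L^2$, uniformly in $n$ and $x$. In both cases it tends to $0$ in probability.

(c) Let $j=nh$ and $v\le h$, and let $Y$ be Poisson with mean $nv\le j$. Then
\[
\E[(Y-1)^2;\,2\le Y\le j+1]\ge\tfrac12\E[Y(Y-1);\,Y\le j+1]=\tfrac12(nv)^2\,\P[Y\le j-1]\ge\tfrac12p_0(nv)^2 .
\]
Here $p_0=\inf_{j\ge1}\P[\mathrm{Poisson}(j)\le j-1]$ is positive by the central limit theorem. We multiply by $\delta^2$, integrate against $\mu_k(p,\dd v)$ and add $c_k(p)$. This gives (c) with $\kappa=p_0/8$.
\end{proof}

\section{The a-priori estimate and well-posedness}

For a function $g$ on $E_n$ or on $\R_+^m$, possibly depending also on time, let $[g]$ be the smallest constant such that $|\Delta_{he_k}g|\le[g]\,\omega_k(h)$ for all $k$ and all possible increments $h>0$. All our results rest on the following estimate.

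\begin{Proposition}\label{prop:key}
Let the parameters be localized. There is a constant $C_0$, independent of $n$ and $T$, with the following property. If $u:[0,T]\times E_n\to\R$ is bounded, is $C^1$ in $t$, and solves
\[
\partial_tu=L_nu+g,\qquad u(0,\cdot)=0,
\]
then $\sup_{t\le T}\|u(t,\cdot)\|_*\le C_0\big(\|u\|_\infty+[g]\big)$.
\end{Proposition}

We derive the results of Section 2.1 from it before giving its proof.

\subsection{Proofs of Theorem \ref{th:wp} and Corollary \ref{cor:stable}}

\begin{proof}[Proof of Theorem \ref{th:wp}]
Assume first that the parameters are localized. By Appendix A, solutions exist and all of them are conservative. Let $X$ be any solution. Suppose that $W\in C_b^{1,2}([0,T]\times\R_+^m)$, that $W(0,\cdot)=0$, and that $(\partial_t-L)W$ is bounded. We use the time-dependent form of the martingale property up to $\tau_N$ and let $N\to\infty$. This gives
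\begin{equation}\label{dynkin}
\E[W(T,X(0))]=\E\int_0^T\big((\partial_t-L)W\big)(T-s,X(s))\dd s .
\end{equation}
Let $f$ be bounded with $[f]<\infty$, for instance bounded and Lipschitz. Put
\begin{equation}\label{un}
u_n(t,\cdot)=\int_0^tP_s^nf\,\dd s,\qquad U_n(t,\cdot)=\cS_nu_n(t,\cdot).
\end{equation}
Then $\partial_tu_n=L_nu_n+f$, and Proposition \ref{prop:key} gives
\begin{equation}\label{unbound}
\sup_n\sup_{t\le T}\|u_n(t,\cdot)\|_*\le C_0(T\|f\|_\infty+[f]).
\end{equation}
The function $U_n$ belongs to $C_b^{1,2}$ and satisfies
\begin{equation}\label{Un}
(\partial_t-L)U_n=f+r_n,\qquad r_n=(\cS_nf-f)+(\cS_nL_nu_n-L\cS_nu_n).
\end{equation}
By \eqref{unbound} and Lemma \ref{lem:particles}(b), $r_n\to0$ boundedly and pointwise. So \eqref{dynkin} yields
\begin{equation}\label{limit}
\int_0^T\E[f(X(s))]\dd s=\lim_{n\to\infty}\E[U_n(T,X(0))].
\end{equation}
The right-hand side depends on $X$ only through its initial distribution. Taking right derivatives in $T$, we see that the initial distribution determines all one-dimensional marginals. Uniqueness in law and the strong Markov property follow from \cite[Theorems 4.4.2 and 4.4.6]{EK}.

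In the general case, $L$ and $L^{(R)}$ agree on $[0,R+1]^m$. By the localization theorem \cite[Theorem 4.6.1]{EK}, any solution for $L$ stopped at $\tau_R$ has the law of the solution for $L^{(R)}$ stopped at $\tau_R$. This proves uniqueness, since $\tau_R\uparrow\zeta$. For the same reason the stopped laws are consistent in $R$, and their projective limit is a solution for $L$. It inherits the strong Markov property as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Assume (ii). Then (B) holds, after slightly lowering those $\theta_k$ that equal $1$. By Theorem \ref{th:wp} and Lemma \ref{lem:cons}, the martingale problem has a unique solution and this solution is conservative. Weak solutions of \eqref{SDE} and conservative solutions of the martingale problem have the same laws, see \cite{K}. This proves (i).

Conversely, let $\theta_k\le2-\alpha_k$ for some $k$, and write $\alpha=\alpha_k$. By \cite[Theorems 1.1 and 1.2]{BDMZ}, for $\vartheta$ in the non-empty interval $(1/\Gamma(2-\alpha),\Gamma(\alpha))$ the equation
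\[
\dd Y(t)=\vartheta Y(t)^{2-\alpha}\dd t+Y(t-)^{1/\alpha}\dd Z_k(t),\qquad Y(0)=1,
\]
has two non-negative solutions with different laws. One is absorbed at $0$ in finite time, and the other spends zero time at $0$. Take $J=0$, $\sigma_j=1$ for all $j$, and $b(x)=\vartheta x_k^{2-\alpha}e_k$. These coefficients are of class $\theta$, and the two processes $Ye_k$ violate (i).
\end{proof}

\subsection{A comparison principle}
Let $u$ and $g$ be as in Proposition \ref{prop:key}, and put
\[
M=\sup_{t\le T}\|u(t,\cdot)\|_*,\qquad\Lambda=M+[g].
\]
The number $M$ is finite because $u$ is bounded and $n$ is fixed. We may assume $0<\Lambda<\infty$. Fix a direction $k$ and write $e=e_k$, $\omega=\omega_k$, $K=K_k$.

If $\xi\notin Q$, then $d(\xi,\xi+he)=0$ for $h\geq0$. So Lemma \ref{lem:particles}(a) provides a constant $C_1$ such that, for all $\xi\in E_n$ and $h\in\delta\N_0\cap[0,1]$,
\begin{equation}\label{freeze}
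\big|\partial_tu(t,\xi+he)-L_n^\xi u(t,\xi+he)-g(t,\xi)\big|\le C_1\Lambda\,\omega(h).
\end{equation}

Let $j\in\{1,2\}$. A \emph{configuration} is a point $(\xi,h)\in E_n\times(\delta\N_0)^j$. Its \emph{vertices} are the points $\xi+\langle\iota,h\rangle e$ with $\iota\in\{0,1\}^j$. A \emph{coupling at $(\xi,h)$} is a functional
\[
\cL\Psi=\sum_{(\xi',h')}r(\xi',h')\big(\Psi(\xi',h')-\Psi(\xi,h)\big)
\]
with non-negative summable rates $r$, under which every vertex moves according to $L_n^\xi$. Precisely, for each $\iota$ and each bounded $F$, the function $\Psi(\xi',h')=F(\xi'+\langle\iota,h'\rangle e)$ must satisfy $\cL\Psi=L_n^\xi F(\xi+\langle\iota,h\rangle e)$. Put
\[
w(t,\xi,h)=\Delta_{h_1e}\cdots\Delta_{h_je}u(t,\xi).
\]

\begin{Lemma}\label{lem:comp}
Let $\Phi\ge0$ be a function of the configuration. Suppose that every configuration $(\xi,h)$ has at least one of the following properties.
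\begin{enumerate}
\item[(i)] $|w(t,\xi,h)|\le\Phi(\xi,h)$ for all $t\le T$.
\item[(ii)] All $h_i$ lie in $(0,1/2]$, and some coupling at $(\xi,h)$ satisfies
\[
\cL\Phi\le-(4C_1+1)\Lambda\,\omega(\max\nolimits_ih_i).
\]
\end{enumerate}
Then (i) holds for every configuration.
\end{Lemma}

\begin{proof}
Suppose not. Replacing $(u,g)$ by $(-u,-g)$ if necessary, we may assume that $w>\Phi$ somewhere. For all large $N$, the function
\[
w(t,\xi,h)-\Phi(\xi,h)-5\|u\|_\infty V_N(\xi)
\]
then has a positive supremum. Since $|w|\le4\|u\|_\infty$, it can be positive only if $V_N(\xi)<4/5$ and (ii) holds. This leaves finitely many configurations. The supremum is therefore attained at some $(t,\xi,h)$, and $t>0$ because $w(0,\cdot)=0$.

Let $\cL$ be the coupling from (ii) at this point, and let $\bar h=\max_ih_i$. By maximality and \eqref{LnV},
\[
\partial_tw\ge0,\qquad\cL w\le\cL\Phi+5\|u\|_\infty\e_N .
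\]
On the other hand, $w$ is an alternating sum of the values of $u$ at the vertices. We apply \eqref{freeze} at each vertex. The terms $g(t,\xi)$ cancel, and subadditivity of $\omega$ gives $\partial_tw\le\cL w+4C_1\Lambda\omega(\bar h)$. Altogether,
\[
\Lambda\omega(\delta)\le\Lambda\omega(\bar h)\le5\|u\|_\infty\e_N .
\]
This contradicts \eqref{epsN} for large $N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
We start with the profile from which both barriers are built. For $r,\rho\in(0,1]$ and $h\geq0$ let
\[
a(r)=\frac{\omega(r)}{rK(r/2)},\qquad I(\rho)=\int_0^\rho a(r)\dd r,\qquad\varphi_\rho(h)=\int_0^\rho(h\wedge r)\,a(r)\dd r .
\]
The function $a$ is non-increasing. By \eqref{A2} and $\omega(r)\le2\omega(r/2)$, it is integrable, so $I(\rho)\to0$ as $\rho\to0$. The function $\varphi_\rho$ is $C^1$, concave and non-decreasing. It satisfies $0\le\varphi_\rho(h)\le I(\rho)h$, and $\varphi_\rho''=-a$ almost everywhere on $(0,\rho)$.

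At a given configuration we write $y=\xi_k$ and $q=q_k(\xi,\cdot)$. For $h\in\delta\N$, let $q^h$ be the centered measure on $\{-\delta\}\cup(\delta\N\cap(0,h])$ that agrees with $q$ on $(0,h]$. Then $q-q^h$ is also non-negative and centered. We will repeatedly use that the increments of a concave function have a non-positive integral against a centered measure.

Let $h\in\delta\N$ with $h\le\rho/2$. The quantity $\Delta_z\varphi_\rho(h)-z\varphi_\rho'(h)$ is non-positive for $z=-\delta$, and is at most $-z^2a(2h)/2$ for $0<z\le h$. Since $a(2h)\ge\omega(h)/(2hK(h))$, Lemma \ref{lem:particles}(c) gives
\begin{equation}\label{gain}
\int\Delta_z\varphi_\rho(h)\,q(\dd z)\le\int\Delta_z\varphi_\rho(h)\,q^h(\dd z)\le-\kappa\frac{\omega(h)}h .
\end{equation}

Set $A=2(4C_1+6)/\kappa$. Choose first $\rho_2\in(0,1]$ and then $\rho_1\in(0,1]$ such that
\begin{equation}\label{rho}
4AI(\rho_2)\le\frac1{4m},\qquad\Big(1+\frac{10}{\rho_2}\Big)AI(\rho_1)\le\frac1{4m}.
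\end{equation}
None of these constants depends on $n$, $T$ or $u$.

\medskip
\emph{Step 1: first differences.} Let $j=1$ and
\[
\Phi(\xi,h)=A\Lambda\varphi_{\rho_1}(h)+4\rho_1^{-1}\|u\|_\infty h .
\]
Property (i) of Lemma \ref{lem:comp} is clear if $h=0$ or $h\ge\rho_1/2$. Otherwise we let the additional mass $h$ branch on its own:
\[
\cL\Psi=L_n^\xi[\Psi(\cdot,h)](\xi)+h\int\big(\Psi(\xi,h+z)-\Psi(\xi,h)\big)q(\dd z).
\]
This is a coupling. Indeed, the jump rates of $L_n^\xi$ at $\xi+he$ exceed those at $\xi$ exactly by $hq$ in direction $e$; recall that $b_k^-(\xi)=0$ if $y=0$. By \eqref{gain} we have $\cL\Phi\le-\kappa A\Lambda\omega(h)$, so (ii) holds. Using Lemma \ref{lem:comp} with $h=\delta$, we obtain
\begin{equation}\label{first}
G:=\sup_{t\le T}\|D_ku(t,\cdot)\|_\infty\le AI(\rho_1)\Lambda+4\rho_1^{-1}\|u\|_\infty .
\end{equation}

\medskip
\emph{Step 2: barrier and coupling for second differences.} Let $j=2$. Put
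\[
B=\frac{2G}{\rho_2},\qquad\psi(h)=A(\Lambda+B)\varphi_{\rho_2}(h)+Bh,\qquad B'=A(\Lambda+B)I(\rho_2)+B .
\]
Then $\psi$ is concave and non-decreasing with $Bh\le\psi(h)\le B'h$. By \eqref{rho},
\begin{equation}\label{Bprime}
4B'\le\frac{\Lambda}{4m}+5B .
\end{equation}
Our barrier is
\[
\Phi(\xi,h)=\Big(1+\frac1S\Big)H(h_1,h_2),\qquad H(h_1,h_2)=\psi(h_1)h_2+h_1\psi(h_2),\qquad S=y+h_1+h_2,
\]
with $\Phi=0$ if $h_1h_2=0$. Both $w$ and $\Phi$ are symmetric in $(h_1,h_2)$, so we may assume $h_1\le h_2$.

Property (i) is trivial for $h_1=0$. For $h_1>0$ we have $|w|\le2Gh_1=B\rho_2h_1$ and $\Phi\ge2Bh_1h_2(1+1/S)$. Hence (i) also holds if $h_2\ge\rho_2/2$ or $h_2\ge S/2$. It remains to verify (ii) when
\begin{equation}\label{region}
\delta\le h_1\le h_2<\rho_2/2,\qquad y+h_1>S/2 .
\end{equation}
Note that then $y\ge\delta$.

Let $\cL_0$ be the coupling in which the two additional masses branch on their own:
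\begin{align*}
\cL_0\Psi=L_n^\xi[\Psi(\cdot,h)](\xi)&+h_1\int\big(\Psi(\xi,h_1+z,h_2)-\Psi(\xi,h)\big)q(\dd z)\\
&+h_2\int\big(\Psi(\xi,h_1,h_2+z)-\Psi(\xi,h)\big)q(\dd z).
\end{align*}
Under $\cL_0$, a branching event of the common mass $y$ moves all four vertices together. We modify this rule for the part $q^{h_1}$ of $q$. For these jumps the pairs $\{\xi,\xi+h_2e\}$ and $\{\xi+h_1e,\xi+(h_1+h_2)e\}$ will move independently. Thus we set $\cL=\cL_0+\cL_1$, where
\[
\cL_1\Psi=y\int\Big(\Psi(\xi,h_1+z,h_2)+\Psi(\xi+ze,h_1-z,h_2)-\Psi(\xi+ze,h)-\Psi(\xi,h)\Big)q^{h_1}(\dd z).
\]
All arguments are configurations, since $-\delta\le z\le h_1$. The rates of $\cL$ are non-negative, since $q^{h_1}\le q$. Finally, $\cL_1$ vanishes on every function of a single vertex. Hence $\cL$ is a coupling.

\medskip
\emph{Step 3: the estimate of $\cL\Phi$.} Moves of $\xi$ that do not decrease $y$ and leave $h$ unchanged cannot increase $\Phi$. This disposes of $\nu_n$, of $b_k^+$, and of the drift and branching terms of the other coordinates. By \eqref{bminus}, the term with $b_k^-$ contributes
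\begin{equation}\label{driftterm}
\frac{b_k^-(\xi)H}{S(S-\delta)}\le\frac{4B'\omega(S)h_1h_2}{S^2}\le4B'\omega(h_2)\le5(\Lambda+B)\omega(h_2).
\end{equation}
Here we used $S-\delta\ge S/2$, $h_1\le S$, $\omega(S)/S\le\omega(h_2)/h_2$ and \eqref{Bprime}.

We are left with the terms containing $q$ or $q^{h_1}$. The function $H$ does not depend on $\xi$ and is concave in each variable, so these terms are non-positive on $H$. To evaluate them on $H/S$, we use the identities
\[
H(h_1+z,h_2)-H=h_2\Delta_z\psi(h_1)+z\psi(h_2),\qquad H(h_1,h_2+z)-H=z\psi(h_1)+h_1\Delta_z\psi(h_2).
\]
In $\cL_0$, the integrand against $q(\dd z)$ is therefore
\begin{align*}
\frac{yH+h_1H(h_1+z,h_2)+h_2H(h_1,h_2+z)}{S+z}-H&=\frac{h_1h_2}{S+z}\big(\Delta_z\psi(h_1)+\Delta_z\psi(h_2)\big)\\
&\le\frac{h_1h_2}{S}\big(\Delta_z\psi(h_1)+\Delta_z\psi(h_2)\big).
\end{align*}
The inequality holds both for $z>0$ and for $z=-\delta$, because $z\Delta_z\psi\ge0$. For the same reason, the integrand against $yq^{h_1}(\dd z)$ in $\cL_1$ satisfies
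\[
\frac{H(h_1+z,h_2)-H}{S+z}+\frac{H(h_1-z,h_2)-H}{S}\le\frac{h_2}S\big(\Delta_z\psi(h_1)+\Delta_{-z}\psi(h_1)\big).
\]
By concavity, the three integrals
\[
\int\Delta_z\psi(h_2)\,q(\dd z),\qquad\int\Delta_z\psi(h_1)\,(q-q^{h_1})(\dd z),\qquad\int\Delta_{-z}\psi(h_1)\,q^{h_1}(\dd z)
\]
are non-positive. So by \eqref{gain} and \eqref{region}, the branching terms contribute at most
\[
\frac{(y+h_1)h_2}S\int\Delta_z\psi(h_1)\,q^{h_1}(\dd z)\le-\frac{\kappa A}2(\Lambda+B)\,h_2\frac{\omega(h_1)}{h_1}\le-(4C_1+6)(\Lambda+B)\,\omega(h_2).
\]
Adding \eqref{driftterm}, we obtain property (ii).

\medskip
\emph{Step 4: conclusion.} Lemma \ref{lem:comp} with $h_1=h_2=\delta$ gives
\[
|D_k^2u(t,\xi)|\le2B'\Big(1+\frac1{\xi_k+2\delta}\Big).
\]
Together with \eqref{Bprime}, this yields
\[
\big(1\wedge(\xi_k+\delta)\big)|D_k^2u(t,\xi)|\le4B'\le\frac\Lambda{4m}+\frac{10}{\rho_2}G .
\]
By \eqref{first} and \eqref{rho}, the two terms of $\|u(t,\cdot)\|_*$ that belong to direction $k$ add up to at most $\Lambda/(2m)+C\|u\|_\infty$. Summing over $k$, we get
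\[
M\le\tfrac12(M+[g])+C\|u\|_\infty .
\]
Since $M$ is finite, Proposition \ref{prop:key} follows. \qed

\section{Regularity of the transition kernel}

In Sections 5.1 and 5.2 the parameters are localized, with $\omega_k$ and $K_k$ as in (B).

\subsection{Continuity in total variation}

\begin{Proposition}\label{prop:sf}
Let $\bar\theta=\max_k\theta_k$. Then
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV}\le Ct^{-1/(1-\bar\theta)}|x-y|,\qquad t\in(0,1),\ x,y\in\R_+^m .
\]
\end{Proposition}

\begin{proof}
Let $f$ be Lipschitz with $|f|\le1$. For $\e\in(0,1)$ and $t\in[0,1]$ put $\eta(t)=((1-\bar\theta)\e t)^{1/(1-\bar\theta)}$, so that $\eta\le1$ and $\eta'=\e\eta^{\bar\theta}$. The function $u(t,\cdot)=\eta(t)P_t^nf$ solves $\partial_tu=L_nu+g$ with $g=\eta'P_t^nf$ and $u(0,\cdot)=0$. Let $M=\sup_{t\le1}\|u(t,\cdot)\|_*$. For $t>0$,
\[
|\Delta_{he_k}g|\le\e\eta^{\bar\theta}\min\{2,Mh/\eta\}\le\e(2+M)\,\eta^{\bar\theta}(h/\eta)^{\theta_k}\le\e(2+M)h^{\theta_k}.
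\]
Proposition \ref{prop:key} gives $M\le C_0(1+\e(2+M))$. Fix $\e$ with $C_0\e\le1/2$. Then $M\le2C_0+2$, and hence $\|D_kP_t^nf\|_\infty\le Ct^{-1/(1-\bar\theta)}$ with $C$ independent of $f$.

Let $U_n$ be as in \eqref{un}, and let $t+s\le1$. By \eqref{poisson}, the function $s^{-1}(U_n(t+s,\cdot)-U_n(t,\cdot))$ has Lipschitz constant at most $Ct^{-1/(1-\bar\theta)}$. We let $n\to\infty$, using \eqref{limit}, and then $s\to0$. This gives the same bound for $P_tf$. Taking the supremum over $f$ completes the proof.
\end{proof}

\begin{Lemma}\label{lem:null}
Let $O$ be a Borel set with $\int_0^1P_s(x,O)\dd s=0$ for all $x$. Then $P_t(x,O)=0$ for all $t>0$ and all $x$.
\end{Lemma}

\begin{proof}
For almost every $s\in(0,1\wedge t)$, the function $P_s(\cdot,O)$ vanishes on a given countable dense set. By Proposition \ref{prop:sf} it then vanishes everywhere. Now use $P_t=P_{t-s}P_s$.
\end{proof}

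\subsection{Absolute continuity}

\begin{Proposition}\label{prop:ac}
For every $x\in\R_+^m$, the measure $\int_0^1P_s(x,\cdot)\dd s$ is absolutely continuous on $\R_{++}^m$. It does not charge the face $\{y_k=0\}$ if $b_k>0$ on that face.
\end{Proposition}

\begin{proof}
Choose $\beta\in(0,1)$ with $\beta\theta_k>2-\alpha_k$ for all $k$, and let
\[
\|f\|_\beta=\|f\|_\infty+\max_k\sup_{h>0}h^{-\beta\theta_k}\|\Delta_{he_k}f\|_\infty .
\]
Since $d$ is bounded, \eqref{A1} and \eqref{A2} also hold with the moduli $Ch^{\beta\theta_k}$. Let $\|f\|_\beta\le1$, and let $U=U_n$ be given by \eqref{un} with $T=1$. We combine \eqref{unbound} for these moduli with \eqref{poisson} and the bound $\E[(\Pi(v)+\delta)^{-1}]\le1/v$. This gives
\[
|U|+|\nabla U|\le C,\qquad|\partial_j^2U(t,y)|\le C(1+1/y_j).
\]
Since all jumps are non-negative, it follows that
\begin{equation}\label{contpert}
|(L^p-L^{p'})U(t,y)|\le C(1+|y|)\,d(p,p'),\qquad|A_k^pU(t,y)|\le C(1+1/y_k).
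\end{equation}

Fix $k$, $h\in(0,1]$ and a non-negative $\chi\in C_c^\infty(0,\infty)$, viewed as a function of $y_k$. Put $W=\Delta_{he_k}U$. Omitting the time variable, we obtain from \eqref{Un} that
\[
(\partial_t-L)W(y)=\Delta_{he_k}(f+r_n)(y)+(L^{y+he_k}-L^y)U(y+he_k)+hA_k^yU(y+he_k).
\]
The middle term vanishes for $y\notin Q$. So by \eqref{contpert}, the last two terms are bounded by $Ch^{\theta_k}$ wherever $\chi(y_k)\ne0$. Moreover,
\begin{align*}
L(\chi W)-\chi LW&=WL\chi+2y_kc_k\chi'\partial_kW+y_k\int\Delta_v\chi\,\Delta_{ve_k}W\,\mu_k(y,\dd v)\\
&\quad+\int\Delta_{v_k}\chi\,\Delta_vW\,\nu(y,\dd v).
\end{align*}
This expression vanishes when $y_k$ lies to the right of the support of $\chi$. Elsewhere $L\chi$ is bounded, and
\[
|W|+y_k|\partial_kW|\le Ch,\qquad y_k|\Delta_{ve_k}W|\le Ch(1\wedge v),\qquad|\Delta_v\chi|\le C(1\wedge v).
\]
Hence $|L(\chi W)-\chi LW|\le Ch$. We apply \eqref{dynkin} to $\chi W$ and let $n\to\infty$. By homogeneity in $f$,
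\[
\left|\E_x\int_0^1\chi(X_k(s))\,\Delta_{he_k}f(X(s))\dd s\right|\le Ch^{\theta_k}\|f\|_\beta .
\]
The factor $\prod_{j\ne k}\chi(y_j)$ can be absorbed into $f$. So the measure $\Theta(\dd y)=\prod_j\chi(y_j)\int_0^1P_s(x,\dd y)\dd s$ satisfies
\begin{equation}\label{ibp}
|\Theta(\Delta_{he_k}f)|\le Ch^{\theta_k}\|f\|_\beta,\qquad h\in(0,1],\ k=1,\dots,m.
\end{equation}

Estimates of this type imply absolute continuity by the method of \cite{DR,DF}; see \cite{FJR} for an anisotropic version. We include the short argument. For $\e\le1$, let $T_\e f(y)$ be the average of $f$ over $y+\prod_k[0,\e^{1/\theta_k}]$. Then $\|T_\e f\|_\beta\le3\e^{-\beta}\|f\|_\infty$. Applying \eqref{ibp} in one coordinate after the other gives $|\Theta(T_\e f-f)|\le C\e\|f\|_\beta$. From
\[
T_\e-T_{\e/2}=(T_\e-1)T_{\e/2}-(T_{\e/2}-1)T_\e
\]
we deduce $|\Theta(T_\e f-T_{\e/2}f)|\le C\e^{1-\beta}\|f\|_\infty$. The absolutely continuous measures $f\mapsto\Theta(T_{2^{-i}}f)$ therefore converge in total variation. Their weak limit is $\Theta$, so $\Theta$ has a density. Since $\chi$ is arbitrary, the first assertion follows.

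For the second assertion, let $f_\e(y)=\e(1-\ee^{-y_k/\e})$ with $\e\le1$. Then
\[
Lf_\e(y)=\ee^{-y_k/\e}\left(b_k(y)+\int f_\e(v)\,\nu(y,\dd v)-\frac{y_k}\e\Big(c_k(y)+\e^2\!\int\big(\ee^{-v/\e}-1+\tfrac v\e\big)\mu_k(y,\dd v)\Big)\right).
\]
As $\e\to0$, this converges boundedly and pointwise to $b_k(y)\mathbbm 1_{\{y_k=0\}}$, while $f_\e\to0$ uniformly. Hence $\E_x\int_0^1b_k(X(s))\mathbbm 1_{\{X_k(s)=0\}}\dd s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}
Let $P_t^{(R)}$ be the transition kernel for $L^{(R)}$, and let $|x|,|y|\le R-1$. Take a test function with values in $[0,1]$ that equals $0$ on $\{|\cdot|\le R-1\}$ and $1$ on $\{|\cdot|\ge R\}$. It shows that $\P_x[\tau_R\le s]\le Cs$. The processes for $L$ and $L^{(R)}$ agree in law up to $\tau_R$. So for $s<1\wedge t$, Proposition \ref{prop:sf} gives
\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV}\le\|P_s(x,\cdot)-P_s(y,\cdot)\|_{\TV}\le Cs^{-1/(1-\bar\theta)}|x-y|+Cs .
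\]
For small $|x-y|$ we choose $s=|x-y|^{(1-\bar\theta)/(2-\bar\theta)}$, which proves (a).

By Proposition \ref{prop:ac} and Lemma \ref{lem:null}, assertions (b) and (c) hold for each $P_t^{(R)}$. They pass to $P_t$ because, for every Borel set $O$,
\[
P_t(x,O)=\lim_{R\to\infty}\P_x[X(t)\in O,\ t<\tau_R]\le\sup_RP_t^{(R)}(x,O).
\]
This completes the proof. \qed

\section{Convergence to equilibrium}

\subsection{Accessibility of the origin}
The branching noise has infinite variation, and so it can overcome any locally bounded drift and immigration. This gives the irreducibility we need.

\begin{Lemma}\label{lem:access}
Assume (B). For $0<r\le1\le R$ we have $\inf_{|x|\le R}P_1(x,\{|y|\le r\})>0$.
\end{Lemma}

\begin{proof}
Let $\alpha=\min_k\alpha_k>1$, with the $\alpha_k$ from (B) for the cube $[0,R+2]^m$. We have $\ee^{-v}-1+v\ge v^2/3$ on $[0,1]$. Hence there are $c,C_2>0$ such that $f_\lambda(x)=\ee^{-\lambda|x|}$ satisfies
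\[
Lf_\lambda(x)\ge(c\lambda^\alpha|x|-C_2\lambda)f_\lambda(x),\qquad\lambda\ge1,\ |x|\le R+2 .
\]
Put $\Gamma=(R+2)/r$, and choose $i\in\N$ such that $t=1/i$ satisfies $C_2\Gamma t\le1$. Let $\lambda(s)=\lambda_0\Gamma^{s/t}$ for $s\in[0,t]$. We take $\lambda_0\ge1$ so large that $\lambda'\le c\lambda^\alpha$ on $[0,t]$. Then
\[
\exp\big(C_2\Gamma\lambda_0s-\lambda(s)|X(s)|\big),\qquad s\in[0,t],
\]
stopped at $\tau=\tau_{R+2}$, is a submartingale. Outside the event $\{t<\tau,\ |X(t)|\le r\}$ we have $\lambda(t\wedge\tau)|X(t\wedge\tau)|\ge\lambda_0(R+2)$. For $|x|\le R$ we therefore obtain
\[
\ee^{-\lambda_0R}\le\ee^{\lambda_0}\Big(P_t(x,\{|y|\le r\})+\ee^{-\lambda_0(R+2)}\Big).
\]
So $P_t(x,\{|y|\le r\})\ge\ee^{-\lambda_0(R+1)}(1-\ee^{-\lambda_0})$ for all $|x|\le R$. Since $r\le R$, we can iterate this bound $i$ times.
\end{proof}

\subsection{Proof of Theorem \ref{th:erg}}
Choose $V^{(i)}\in C_b^2(\R_+^m)$ with $0\le V^{(i)}\le V$ and $V^{(i)}=V$ on $\{V\le i\}$. For fixed $N$ and large $i$ we have $LV^{(i)}\le LV\le-a_1V^{(i)}+a_2$ on $\{|x|\le N\}$. The martingale property and Fatou's lemma give
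\[
\E_x\big[\ee^{a_1(t\wedge\tau_N)}V(X(t\wedge\tau_N))\big]\le V(x)+\frac{a_2}{a_1}\ee^{a_1t}.
\]
Letting $N\to\infty$, we conclude that the process is conservative and that $P_tV\le\ee^{-a_1t}V+a_2/a_1$.

By Theorem \ref{th:reg}(a), there is $r\in(0,1]$ with $\|P_1(y,\cdot)-P_1(y',\cdot)\|_{\TV}\le1$ for $|y|,|y'|\le r$. Given $R\ge1$, let $p_R>0$ be the infimum in Lemma \ref{lem:access}. For $|x|,|x'|\le R$,
\[
\|P_2(x,\cdot)-P_2(x',\cdot)\|_{\TV}\le\iint\|P_1(y,\cdot)-P_1(y',\cdot)\|_{\TV}\,P_1(x,\dd y)P_1(x',\dd y')\le2-p_R^2 .
\]
The sublevel sets of $V$ are bounded, so Theorem \ref{th:harris} applies. \qed

\appendix

\section{Existence and non-explosion}

\begin{Lemma}\label{lem:cons}
Suppose that $\sum_kb_k(x)\le C(1+|x|)$ and that $\sup_x\int V_N(v)\nu(x,\dd v)\to0$ as $N\to\infty$. Then every solution of the martingale problem is conservative. In particular, this holds for localized parameters.
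\end{Lemma}

\begin{proof}
By concavity, subadditivity and $s\ee^{-s}\le1-\ee^{-s}$, we have $LV_N\le CV_N+\e_N'$ with constants $\e'_N\to0$. Gronwall's lemma yields
\[
(1-\ee^{-1})\,\P[\tau_N\le t]\le\E[V_N(X(t\wedge\tau_N))]\le\ee^{Ct}\big(\E[V_N(X(0))]+t\e_N'\big).
\]
The right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\begin{Lemma}
For localized parameters, the martingale problem has a solution for every initial distribution. Its solutions are exactly the c\`adl\`ag $\R_+^m$-valued solutions of the martingale problem for $(L,C_c^2(\R_+^m))$ in the sense of \cite{EK}.
\end{Lemma}

\begin{proof}
For $f\in C_c^2(\R_+^m)$ the function $Lf$ is continuous. It has compact support because all jumps are non-negative. The operator $L$ satisfies the positive maximum principle: at a maximum with $x_k=0$, we have $b_k(x)\partial_kf(x)\le0$ and the $k$-th branching term vanishes. By \cite[Theorem 4.5.4]{EK}, there is a c\`adl\`ag solution for $(L,C_c^2)$ in the one-point compactification of $\R_+^m$.

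Let $\chi_N(x)=\chi(|x|/N)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The branching terms of $L\chi_N$ vanish for $|x|>2N$ and are bounded by $C|x|/N$. So $L\chi_N\to0$ boundedly and pointwise, and the solution is c\`adl\`ag in $\R_+^m$ by \cite[Theorem 4.3.8]{EK}.

Approximating $f\in C_b^2$ by $f\chi_N$ shows that every such solution is a solution in the sense of Section 2. The converse follows from Lemma \ref{lem:cons} and the boundedness of $Lf$ for $f\in C_c^2$.
\end{proof}

\section{Harris' theorem}

We use the following form of Harris' theorem, see \cite[Theorem 1.5]{HMS}.

\begin{Theorem}\label{th:harris}
Let $(P_t)_{t\ge0}$ be a Markov semigroup on a Polish space. Let $V\ge1$ be a measurable function with $P_tV\le\ee^{-at}V+a'$ for some $a,a'>0$ and all $t\geq0$. Suppose that for each $R$ there are $s,\e>0$ such that $\|P_s(x,\cdot)-P_s(y,\cdot)\|_{\TV}\le2-\e$ whenever $V(x),V(y)\le R$. Then there is a unique invariant probability measure $\pi$, and $\|P_t(x,\cdot)-\pi\|_{\TV}\le CV(x)\ee^{-\lambda t}$ for some $C,\lambda>0$.
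\end{Theorem}

\end{document}
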